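\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ib}{{\overline{I}}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\Lg}{\Lambda^{\mathrm{gen}}}
\newcommand{\git}{\backslash\!\backslash}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title[Normality of enhanced nilpotent orbit closures]
{A short proof of normality for all enhanced nilpotent orbit closures}
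\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar, Henderson and Jones realized the $GL(V)$-orbit closures in the enhanced nilpotent cone as quotients of enhanced quiver varieties, and showed in special cases that the latter are normal complete intersections. We give a short proof of their results that works for every orbit, and so settles their conjectures. The argument projects each enhanced quiver variety onto a space of representations of a type $A$ quiver, where the required dimension estimate amounts to completing a square.
\end{abstract}

\maketitle

\section{Introduction}

Kraft and Procesi~\cite{kp} proved that the closure of a conjugacy class of nilpotent complex matrices is normal. They did so by writing it as a quotient of a variety of quiver representations, and checking Serre's criterion on that variety. For the orthogonal and symplectic groups, they later found that normality can fail~\cite{kp2}.

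Let $V$ be a finite-dimensional complex vector space, and let $\cN\subset\End(V)$ be the nilpotent cone. The \emph{enhanced nilpotent cone} $V\times\cN$ has finitely many $GL(V)$-orbits, classified by Achar--Henderson~\cite{ah} and Travkin~\cite{travkin}. It appears in the study of the exotic nilpotent cone~\cite{kato} and of the mirabolic affine Grassmannian~\cite{fgt}. The following statement was conjectured by Achar, Henderson and Jones~\cite[Conjecture~1.1]{ahj}.

\begin{thm}\label{thm:normal}
Every $GL(V)$-orbit in $V\times\cN$ has normal closure.
\end{thm}

To the orbit labelled by a bipartition $(\mu;\nu)$, those authors attach an \emph{enhanced quiver variety} $\Lambda$. They show that the orbit closure is a quotient of $\Lambda$, and they reduce the normality of $\Lambda$ to a conjecture on the dimensions of its strata. Their main result on this conjecture, \cite[Theorem~6.9]{ahj}, proves it when all columns of $\mu$ are longer than all columns of $\nu$. They also obtain normality when no column of $\mu$ is longer than a column of $\nu$, and by computer when $\dim V\le 6$ \cite[Corollary~6.10]{ahj}. The recent account in \cite[Section~1.4]{acest} records no further cases.

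In Theorem~\ref{thm:main} we prove the conjecture on strata, the normality of $\Lambda$, and the quotient theorem, for all bipartitions at once. A point of $\Lambda$ consists of vectors and of pairs of linear maps in opposite directions. The idea is to keep just one map from each pair, namely \emph{the one which occurs in the equations for the vectors}. This defines a projection from $\Lambda$ to the representations of a type $A$ quiver, and its fibres are vector spaces. The preimages of orbits are therefore irreducible, and their dimensions are easy to bound. To see that $\Lambda$ is regular in codimension $1$, it is then enough to write down one smooth point in each preimage of codimension $1$.

\begin{exam}
Let $\dim V=3$. The orbit closure $\{(v,x)\mid x^2=0,\ xv=0\}$ is the image, under $x=AB$, of
\[
\Lambda=\{(v,A,B)\in V\times\Hom(\C,V)\times\Hom(V,\C)\mid BA=0,\ Bv=0\}.
\]
We keep $B$. Over $B\ne0$, the variety $\Lambda$ is a vector bundle of total dimension $7$. Over $B=0$ lies a vector space of dimension $6$, and $\Lambda$ is smooth at those of its points where $A(1)$ and $v$ are linearly independent. So $\Lambda$ is a complete intersection which is regular in codimension $1$.
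\end{exam}

The proof in~\cite{ahj} relies on the Kraft--Procesi theorem, on Johnson's classification of enhanced nilpotent pairs~\cite{johnson}, on several orbit dimension formulas, and on a case analysis of the covering relations among bipartitions. None of these is used here. We do retain the general plan of~\cite{kp,ahj}, including the Jacobian calculation (Lemma~\ref{lem:smooth}) and the repeated use of the first fundamental theorem; both steps are proved in full below. Studying the zero fibre of a moment map by forgetting half of the arrows is a technique of Lusztig~\cite{lusztig} and Crawley-Boevey~\cite{cb}. Our contribution is the choice of arrows adapted to the vectors, together with Proposition~\ref{prop:dim} and Lemma~\ref{lem:codim1}.

Section~\ref{sect:review} sets up notation and lists the standard facts that we use. In Section~\ref{sect:eqv} we define $\Lambda$, state the main theorem, and examine two open subsets of $\Lambda$. The dimension estimate occupies Section~\ref{sect:dim}, and Section~\ref{sect:proof} completes the proof. We work over $\C$ throughout.

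\section{Bipartitions and Zigzags}\label{sect:review}

This section collects our conventions, along with all the results that will be quoted without proof.

\subsection{Enhanced nilpotent orbits}

Let $n=\dim V\ge1$. A \emph{bipartition} of $n$ is a pair of partitions $(\mu;\nu)$ with $|\mu|+|\nu|=n$. By \cite[Proposition~2.3]{ah} or \cite[Theorem~1]{travkin}, the $GL(V)$-orbits in $V\times\cN$ are indexed by the bipartitions of $n$, and the orbit $\cO_{\mu;\nu}$ is represented by
\begin{equation}\label{eqn:rep}
V\cong\bigoplus_{k\ge1}\C[y]/(y^{\mu_k+\nu_k}),\qquad v=(y^{\nu_k})_{k\ge1},\qquad x=\text{multiplication by }y.
\end{equation}

Fix $(\mu;\nu)$. List the columns of the Young diagrams of $\mu$ and $\nu$ by increasing length, placing those of $\mu$ first in case of a tie. Call the lengths $0<r_0\le\cdots\le r_{t-1}$. Let $I\subset\{0,\dots,t-1\}$ be the set of positions of the columns of $\mu$, and $\Ib$ that of the columns of $\nu$. Put $\chi_i=1$ for $i\in I$, and $\chi_i=0$ for $i\in\Ib\cup\{t\}$. Then $\sum_{i<t}\chi_ir_i=|\mu|$, and our ordering gives
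\begin{equation}\label{eqn:gap}
r_b-r_a\ge(1-\chi_a)\chi_b\qquad(0\le a<b<t).
\end{equation}
We regard $r=(r_i)$ as an element of $\Z^t$, with its standard basis $e_0,\dots,e_{t-1}$, dot product, and Euclidean norm $\|\cdot\|$. We also set $e_t=0$.

\subsection{Zigzags}

A \emph{zigzag} $z$ is a sequence of finite-dimensional vector spaces $W_0=0,W_1,\dots,W_t$ with linear maps
\[
z_i:W_i\to W_{i+1}\quad(i\in\Ib),\qquad z_i:W_{i+1}\to W_i\quad(i\in I).
\]
Thus it is a representation of a quiver of type $A$. For $0\le a<b\le t$, let $M_{ab}$ be the zigzag with $W_i=\C$ for $a<i\le b$, identity maps between these spaces, and $W_i=0$ for all other $i$. By Gabriel's theorem~\cite{gabriel}, every zigzag is a direct sum of copies of the $M_{ab}$. We call $M_{ab}$ \emph{long} if $b=t$, and \emph{short} otherwise. Inspecting the summands, one sees that for fixed $b<t$,
\begin{equation}\label{eqn:ends}
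\text{$z$ has no summand of the form $M_{ab}$}
\iff
\begin{cases}
z_b\text{ is injective}&(b\in\Ib),\\
z_b\text{ is surjective}&(b\in I).
\end{cases}
\end{equation}

\subsection{Complete intersections and quotients}\label{ss:facts}

Let $X$ be a closed subscheme of $\C^N$ defined by $N-d$ equations. By Krull's theorem, every irreducible component of $X$ has dimension at least $d$. If $\dim X=d$, then $X$ is Cohen--Macaulay. If moreover $X$ is smooth outside a closed subset of dimension at most $d-2$, then it is reduced and normal, by Serre's criterion. See \cite[Sections~13, 17 and~23]{matsumura}.

For a reductive group $H$ acting on an affine variety $X$, put $H\git X=\Spec\C[X]^H$. The map $X\to H\git X$ is surjective, $H\git X$ is normal if $X$ is, and taking invariants preserves surjections of rational $H$-modules~\cite{mfk}. The \emph{first fundamental theorem} says that the $GL(U)$-invariant polynomials in a collection of vectors in $U$ and covectors in $U^*$ are generated by the pairings of a vector with a covector~\cite{weyl}.

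\section{Enhanced Quiver Varieties}\label{sect:eqv}

In this section we recall the definitions of~\cite{ahj} and state the main theorem. We then construct some explicit points, and identify an open orbit and a smooth open subset.

\subsection{Definitions and main theorem}

For $0\le i\le t$, let $n_i=r_0+\cdots+r_{i-1}$ and $U_i=\C^{n_i}$. Thus $U_0=0$, and we identify $U_t$ with $V$.

\begin{defn}
Consider vectors $u_i\in U_i$ for $0\le i\le t$, and linear maps $A_i:U_i\to U_{i+1}$ and $B_i:U_{i+1}\to U_i$ for $0\le i<t$. Write $x_0=0$ and $x_{i+1}=A_iB_i$. The \emph{enhanced quiver variety} $\Lambda$ consists of the tuples $(u_i,A_i,B_i)$ such that for $0\le i<t$,
\begin{equation}\label{eqn:def}
B_iA_i=x_i
\qquad\text{and}\qquad
\begin{cases}
A_iu_i=u_{i+1}&(i\in\Ib),\\
B_iu_{i+1}=u_i&(i\in I).
\end{cases}
\end{equation}
\end{defn}

The groups $H=\prod_{i<t}GL(U_i)$ and $G=H\times GL(V)$ act on $\Lambda$ by change of basis. The map
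\[
\Phi:\Lambda\to V\times\End(V),\qquad(u_i,A_i,B_i)\mapsto(u_t,x_t)
\]
is $H$-invariant and $GL(V)$-equivariant. The number of coordinates minus the number of scalar equations in \eqref{eqn:def} is
\begin{equation}\label{eqn:d}
d=\sum_{i<t}(2n_in_{i+1}-n_i^2)+|\mu|
=\sum_{i<t}n_in_{i+1}+\half(n^2-\|r\|^2)+|\mu|,
\end{equation}
where we have used $\sum_{i<t}n_i(n_{i+1}-n_i)=\sum_{a<b}r_ar_b$.

Put $\hA_i=A_i$ for $i\in\Ib$, and $\hA_i=(A_i,u_{i+1}):U_i\oplus\C\to U_{i+1}$ for $i\in I$. Define $G$-stable open subsets $\Lg\subset\Lambda^\circ\subset\Lambda$ by
\begin{align*}
\Lg&=\{\text{for each $i$, $\hA_i$ is injective \emph{and} $B_i$ is surjective}\},\\
\Lambda^\circ&=\{\text{for each $i$, $\hA_i$ is injective \emph{or} $B_i$ is surjective}\}.
\end{align*}
Two points of $\Lambda$ belong to the same \emph{stratum} if, for each $i$, their triples $(u_i,A_i,B_i)$ (when $i\in\Ib$) or $(u_{i+1},A_i,B_i)$ (when $i\in I$) are conjugate under $GL(U_i)\times GL(U_{i+1})$. We need only two evident properties of the strata: they are $G$-stable, and both $\Lg$ and $\Lambda^\circ$ are unions of strata.

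\begin{thm}\label{thm:main}
The following hold for every bipartition $(\mu;\nu)$.
\begin{enumerate}
\item $\Lg$ is a stratum of dimension $d$, and all other strata have smaller dimension.
\item $\dim(\Lambda\smallsetminus\Lambda^\circ)\le d-2$. In particular, every stratum of dimension $d-1$ lies in $\Lambda^\circ$.
\item The equations \eqref{eqn:def} define a reduced scheme, and $\Lambda$ is an irreducible normal complete intersection of dimension $d$.
\item The image of $\Phi$ is $\overline{\cO_{\mu;\nu}}$, and $\Phi$ identifies $H\git\Lambda$ with $\overline{\cO_{\mu;\nu}}$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are \cite[Conjectures~5.2 and~6.5]{ahj}, and so contain \cite[Theorem~6.9]{ahj}. Part (3) is \cite[Conjecture~4.8]{ahj}, and part (4) is \cite[Theorem~4.12]{ahj}.

\subsection{Explicit points}

The equations \eqref{eqn:def} make sense for spaces $U_0=0,U_1,\dots,U_t$ of any finite dimensions, and we call a tuple satisfying them a \emph{solution}. A direct sum of solutions is a solution, its vectors being $(u_i',u_i'')\in U_i'\oplus U_i''$. A solution whose spaces have dimensions $n_i$ becomes a point of $\Lambda$ once bases are chosen. The \emph{zigzag of a solution} is given by $z_i=A_i$ for $i\in\Ib$ and $z_i=B_i$ for $i\in I$.

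For $S\subset\{0,\dots,t-1\}$, write $S_{<i}=\{a\in S\mid a<i\}$. Let $R_S$ be the tuple whose $i$th space is $\C[y]/(y^{|S_{<i}|})$, with
\[
u_i=y^{|S_{<i}\cap\Ib|},\qquad
(A_i,B_i)=\begin{cases}(y,1)&\text{if }i\in S\cup I,\\(1,y)&\text{otherwise.}\end{cases}
\]
Here each map is induced by multiplication by the given polynomial. Both $B_iA_i$ and $A_iB_i$ are multiplication by $y$. The exponent in $u_{i+1}$ exceeds that in $u_i$ by $1$ if $i\in S\cap\Ib$, and the two are equal otherwise. Hence $R_S$ is a solution. For $s\in\Z^t$ with $0\le s_i\le r_i$ for all $i$, define
\[
P(s)=\bigoplus_{k\ge1}R_{S(k)},\qquad\text{where }S(k)=\{i\mid s_i\ge k\}.
\]
Its $i$th space has dimension $s_0+\cdots+s_{i-1}$.

\begin{lem}\label{lem:points}
\begin{enumerate}
\item The zigzag of $P(s)$ is isomorphic to $\bigoplus_aM_{at}^{\oplus s_a}$.
\item If $s_j=r_j$, then in $P(s)$ the map $\hA_j$ is injective and $B_j$ is surjective.
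\item $P(r)\in\Lg$ and $\Phi(P(r))\in\cO_{\mu;\nu}$.
\end{enumerate}
\end{lem}

\begin{proof}
In each $R_S$, the map $A_i$ is injective for $i\in S\cup\Ib$, and $B_i$ is surjective for $i\in S\cup I$. By \eqref{eqn:ends}, the zigzag of $P(s)$ has only long summands. The dimensions of its spaces determine their multiplicities, and (1) follows.

Suppose that $s_j=r_j$. Then $s_a\le s_j$ for all $a<j$. So each $S(k)$ either contains $j$, or contains no $a\le j$, in which case the spaces of $R_{S(k)}$ in positions $j$ and $j+1$ vanish. Either way $A_j$ is injective and $B_j$ is surjective. If $j\in I$, then by \eqref{eqn:gap} the set $S(r_j)$ contains $j$ but no smaller element of $\Ib$. In $R_{S(r_j)}$ we thus have $u_{j+1}=1\notin(y)=\im A_j$. This proves (2).

Finally, let $s=r$. Then $P(r)\in\Lg$ by (2). Moreover $|S(k)\cap I|=\mu_k$ and $|S(k)\cap\Ib|=\nu_k$, so $(u_t,x_t)$ is the pair \eqref{eqn:rep}.
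\end{proof}

\subsection{The two open subsets}

Divide the coordinates into the blocks $p_i=(u_{i+1},A_i,B_i)$, for $0\le i<t$. The $i$th set of equations in \eqref{eqn:def} can be written as
\begin{equation}\label{eqn:factor}
B_i\hA_i=f_i,\qquad\text{together with }u_{i+1}=A_iu_i\text{ if }i\in\Ib,
\end{equation}
where $f_i=x_i$ for $i\in\Ib$, and $f_i=(x_i,u_i)$ for $i\in I$. Note that $f_i$ and $u_i$ depend only on $p_0,\dots,p_{i-1}$.

\begin{lem}\label{lem:orbit}
$\Lg$ is a single $G$-orbit.
\end{lem}

\begin{proof}
It is nonempty by Lemma~\ref{lem:points}(3). Suppose that two of its points agree in $p_0,\dots,p_{i-1}$, and hence in $f_i$. Since $GL(U_{i+1})$ fixes these blocks, it suffices by induction to find an element of that group which makes the two points agree in $p_i$.

Let $D$ be the domain of $f_i$, and fix a complement $C$ to $\im f_i$ in $U_i$. At either point we have $B_i^{-1}(\im f_i)=\im\hA_i\oplus L$ for some $L\subset\ker B_i$. As $\hA_i$ is injective and $B_i$ is surjective, lifting $C$ to $U_{i+1}$ gives an isomorphism $U_{i+1}\cong D\oplus L\oplus C$ under which
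\[
\hA_i(w)=(w,0,0),\qquad B_i(w,l,c)=f_i(w)+c.
\]
These formulas and the dimension of $L$ are the same for both points. So the two pairs $(\hA_i,B_i)$ are $GL(U_{i+1})$-conjugate, and by \eqref{eqn:factor} so are the two blocks $p_i$.
\end{proof}

\begin{lem}[{cf.\ \cite[Proposition~3.5]{kp}, \cite[Proposition~5.1]{ahj}}]\label{lem:smooth}
The scheme defined by \eqref{eqn:def} is smooth at every point of $\Lambda^\circ$.
\end{lem}

\begin{proof}
The Jacobian matrix of the equations is block triangular. It is therefore enough to show that the derivative of \eqref{eqn:factor} with respect to $p_i$ is surjective. The derivative of $B_i\hA_i$ is $(\hA',B')\mapsto B'\hA_i+B_i\hA'$, which is surjective as soon as $\hA_i$ has a left inverse or $B_i$ has a right inverse. If $i\in\Ib$, the derivative of the additional equation can then be given any value by varying $u_{i+1}$, which does not occur in $B_i\hA_i$.
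\end{proof}

\section{Zigzags and Dimension Estimates}\label{sect:dim}

In this section we cut $\Lambda$ into finitely many irreducible pieces, bound their dimensions, and show that those of dimension $d-1$ meet $\Lambda^\circ$.

Let $Z$ be the vector space of zigzags on the spaces $U_i$, so that $\dim Z=\sum_{i<t}n_in_{i+1}$. Let $\pi:\Lambda\to Z$ send a point to its zigzag, and put $\Lambda_z=\pi^{-1}(Gz)$ for $z\in Z$. By Gabriel's theorem, there are only finitely many distinct sets $\Lambda_z$.

Fix $z\in Z$ and a decomposition $z\cong\bigoplus M_{ab}^{\oplus m_{ab}}$. Let $m\in\Z^t$ be the vector of multiplicities $m_a=m_{at}$ of the long summands. Let $c_i$ be the number of short summands whose $i$th space is nonzero, so that $c_0=c_t=0$. Computing $r_i=n_{i+1}-n_i$ one summand at a time gives
\begin{equation}\label{eqn:rm}
r=\sum_{a<b\le t}m_{ab}(e_a-e_b)=m-\sum_{a<b<t}m_{ab}(e_b-e_a),
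\qquad r_i-m_i=c_{i+1}-c_i.
\end{equation}

\begin{prop}\label{prop:dim}
The variety $\Lambda_z$ is irreducible, and
\[
d-\dim\Lambda_z\ \ge\ \half\|m-r\|^2\ =\ \half\sum_{i<t}(c_{i+1}-c_i)^2.
\]
\end{prop}

\begin{proof}
Once $z$ is fixed, \eqref{eqn:def} separates into two homogeneous linear systems. One is in the vectors $u_i$, and the other is in the remaining maps $B_i$ ($i\in\Ib$) and $A_i$ ($i\in I$). Call their solution spaces $K$ and $N$, so that $\pi^{-1}(z)=K\times N$. Then $\Lambda_z$ is the image of $G\times K\times N$ under the action map. Hence it is irreducible, and
\[
\dim\Lambda_z=\dim Gz+\dim N+\dim K.
\]

\textbf{The maps.} Let $\fg=\bigoplus_{i\le t}\End(U_i)$ and $\fh=\{h\in\fg\mid h_t=0\}$ be the Lie algebras of $G$ and $H$. We identify a choice of the remaining maps with the element
\[
z'\mapsto\sum_{i\in\Ib}\tr(B_iz'_i)-\sum_{i\in I}\tr(A_iz'_i)
\]
of $Z^*$. For $h\in\fh$, the tangent vector $hz\in Z$ has components $h_{i+1}A_i-A_ih_i$ for $i\in\Ib$, and $h_iB_i-B_ih_{i+1}$ for $i\in I$. On it, our linear form takes the value
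\[
\sum_{i<t}\bigl(\tr(h_{i+1}A_iB_i)-\tr(h_iB_iA_i)\bigr)=\sum_{i<t}\tr\bigl(h_i(x_i-B_iA_i)\bigr).
\]
So $N$ is the annihilator of $\fh z$. The kernel of $\fg\to\fg z$ is the endomorphism algebra of the zigzag $z$. Writing $\fp$ for its image in $\fg/\fh=\End(V)$, we obtain
\[
\dim Gz+\dim N=\dim Z+\dim(\fg z/\fh z)=\dim Z+n^2-\dim\fp.
\]

The long summands decompose $V$ as $\bigoplus_aV_a$, with $\dim V_a=m_a$, and $\fp$ contains each $\End(V_a)$. If $a<b<t$, then $M_{bt}$ is a subrepresentation of $M_{at}$ when $b\in\Ib$, and a quotient of it when $b\in I$. Accordingly $\fp$ contains $\Hom(V_b,V_a)$ or $\Hom(V_a,V_b)$. Thus $\dim\fp\ge\sum_{a\le b}m_am_b=\half(n^2+\|m\|^2)$, and
\begin{equation}\label{eqn:N}
\dim Gz+\dim N\le\dim Z+\half(n^2-\|m\|^2).
\end{equation}

\textbf{The vectors.} The space $K$ is the direct sum of the corresponding spaces for the summands of $z$. For $M_{ab}$, the equations say that $u_{a+1}=\cdots=u_b$, and that this scalar vanishes if $a\in\Ib$ or $b\in I$. So $M_{ab}$ contributes
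\[
\chi_a(1-\chi_b)=(\chi_a-\chi_b)+(1-\chi_a)\chi_b
\]
to $\dim K$. By \eqref{eqn:rm}, the terms $\chi_a-\chi_b$ add up to $\sum_{i<t}\chi_ir_i=|\mu|$. The last term vanishes if $b=t$, and is otherwise bounded by \eqref{eqn:gap}. Using \eqref{eqn:rm} again, we find
\begin{equation}\label{eqn:K}
\dim K\le|\mu|+\sum_{a<b<t}m_{ab}(r_b-r_a)=|\mu|+r\cdot(m-r).
\end{equation}

Subtracting \eqref{eqn:N} and \eqref{eqn:K} from \eqref{eqn:d} gives
\[
d-\dim\Lambda_z\ge\half\|m\|^2-\half\|r\|^2-r\cdot(m-r)=\half\|m-r\|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:codim1}
Suppose that $z$ has a short summand. Then $\dim\Lambda_z\le d-1$, and if equality holds, $\Lambda_z$ meets $\Lambda^\circ$.
\end{lem}

\begin{proof}
The integers $c_0,\dots,c_t$ are nonnegative and not all zero, and $c_0=c_t=0$. So the sequence rises at least once and falls at least once, and Proposition~\ref{prop:dim} gives $\dim\Lambda_z\le d-1$.

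Assume equality. Then there is exactly one rise and one fall, each by $1$. Thus for some $a<b<t$ we have $c_i=1$ if $a<i\le b$, and $c_i=0$ otherwise. It follows that $m=r-e_a+e_b$, and that the short summands are $M_{a_0a_1},\dots,M_{a_{k-1}a_k}$ for some $a=a_0<\cdots<a_k=b$.

Define a tuple $T$ as follows. Its $i$th space is $\C$ for $i>a$ and $0$ for $i\le a$, and all its vectors are zero. For $a<i<t$, one of $A_i,B_i$ is $1$ and the other is $0$. We choose these so that the map belonging to the zigzag is $0$ exactly when $i\in\{a_1,\dots,a_k\}$. All the products $A_iB_i$ and $B_iA_i$ vanish, so $T$ is a solution. Its zigzag is
\[
M_{a_0a_1}\oplus\cdots\oplus M_{a_{k-1}a_k}\oplus M_{bt}.
\]
By Lemma~\ref{lem:points}(1), the solution $T\oplus P(r-e_a)$ therefore gives a point of $\Lambda_z$.

We check the condition defining $\Lambda^\circ$ at each index $j$. If $j\ne a$, then in $P(r-e_a)$ the map $\hA_j$ is injective and $B_j$ is surjective, by Lemma~\ref{lem:points}(2), while in $T$ one of $A_j,B_j$ is bijective. So in the direct sum, $\hA_j$ is injective or $B_j$ is surjective. For $j=a$ the same conclusion follows from \eqref{eqn:ends}, because $z$ has no summand of the form $M_{a'a}$.
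\end{proof}

\section{Normality and Invariant Theory}\label{sect:proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eqn:rm}, the zigzags in $Z$ with no short summand form a single orbit $Gz^0$, that of $\bigoplus_aM_{at}^{\oplus r_a}$. We have $\dim\Lambda_{z^0}\le d$ by Proposition~\ref{prop:dim}, and every other $\Lambda_z$ has dimension less than $d$ by Lemma~\ref{lem:codim1}. On the other hand, each component of $\Lambda$ has dimension at least $d$. Hence $\Lambda$ is the closure of $\Lambda_{z^0}$, and is irreducible of dimension $d$.

(1) The set $\Lg$ is a union of $G$-stable strata, and it is one $G$-orbit by Lemma~\ref{lem:orbit}. So it is one stratum. Being open, it is dense in $\Lambda$, and its complement has dimension less than $d$.

(2) By \eqref{eqn:ends}, we have $\Lambda_{z^0}\subset\Lambda^\circ$. Any other $\Lambda_z$ either has dimension at most $d-2$, or is irreducible of dimension $d-1$ and meets the open set $\Lambda^\circ$. In every case $\dim(\Lambda_z\smallsetminus\Lambda^\circ)\le d-2$.

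(3) As $\dim\Lambda=d$, the scheme defined by \eqref{eqn:def} is a complete intersection. By (2) and Lemma~\ref{lem:smooth} it is regular in codimension $1$, so it is reduced and normal (Section~\ref{ss:facts}).

(4) For $0\le j\le t$, let $F_j\subset\C[\Lambda]$ be the algebra of invariants of $\prod_{i<j}GL(U_i)$. We claim that $F_j$ is generated by the entries of $x_j$ and of the $u_i,A_i,B_i$ with $i\ge j$. This is clear for $j=0$. Assume it for some $j<t$. Since $x_j=B_jA_j$, the algebra $F_j$ is a $GL(U_j)$-equivariant quotient of the polynomial ring in the entries of the $u_i,A_i,B_i$ with $i\ge j$. Among these variables, $GL(U_j)$ acts only on $u_j$ and the columns of $B_j$, which are vectors, and on the rows of $A_j$, which are covectors. By the first fundamental theorem and reductivity, $F_{j+1}$ is generated by the entries of $A_jB_j=x_{j+1}$, of $A_ju_j$, and of the $u_i,A_i,B_i$ with $i>j$. The vector $A_ju_j$ may be omitted, since it equals $u_{j+1}$ if $j\in\Ib$ and $x_{j+1}u_{j+1}$ if $j\in I$. This proves the claim.

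For $j=t$, the claim says that $\Phi$ induces a closed embedding of $H\git\Lambda$ in $V\times\End(V)$. Its image is $\Phi(\Lambda)$, in which $\Phi(\Lg)$ is dense. Finally, $\Phi(\Lg)=\cO_{\mu;\nu}$ by Lemmas~\ref{lem:points}(3) and~\ref{lem:orbit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By parts (3) and (4) of Theorem~\ref{thm:main}, $\overline{\cO_{\mu;\nu}}$ is the quotient of a normal variety by a reductive group. It is therefore normal.
\end{proof}

\begin{thebibliography}{ACEST}

\bibitem[AH]{ah} P.~N.~Achar and A.~Henderson, \emph{Orbit closures in the enhanced nilpotent cone}, Adv. Math. \textbf{219} (2008), 27--62.

\bibitem[AHJ]{ahj} P.~N.~Achar, A.~Henderson and B.~F.~Jones, \emph{Normality of orbit closures in the enhanced nilpotent cone}, Nagoya Math. J. \textbf{203} (2011), 1--45. Statement numbers refer to arXiv:1004.3822.

\bibitem[ACEST]{acest} F.~Ambrosio, G.~Carnovale, F.~Esposito, N.~Saunders and L.~Topley, \emph{Sheets, Jordan classes and induced orbits in the exotic and enhanced modules}, arXiv:2602.02404.

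\bibitem[CB]{cb} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem[FGT]{fgt} M.~Finkelberg, V.~Ginzburg and R.~Travkin, \emph{Mirabolic affine Grassmannian and character sheaves}, Selecta Math. (N.S.) \textbf{14} (2009), 607--628.

\bibitem[G]{gabriel} P.~Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem[J]{johnson} C.~Johnson, \emph{Enhanced nilpotent representations of a cyclic quiver}, preprint, 2010.

\bibitem[K]{kato} S.~Kato, \emph{An exotic Deligne--Langlands correspondence for symplectic groups}, Duke Math. J. \textbf{148} (2009), 305--371.

\bibitem[KP1]{kp} H.~Kraft and C.~Procesi, \emph{Closures of conjugacy classes of matrices are normal}, Invent. Math. \textbf{53} (1979), 227--247.

\bibitem[KP2]{kp2} H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. \textbf{57} (1982), 539--602.

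\bibitem[L]{lusztig} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem[M]{matsumura} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[MFK]{mfk} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem[T]{travkin} R.~Travkin, \emph{Mirabolic Robinson--Schensted--Knuth correspondence}, Selecta Math. (N.S.) \textbf{14} (2009), 727--758.

\bibitem[W]{weyl} H.~Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
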